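# Existence and weight of the terminal Debye peak in highly viscous flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchenau has argued that the shear misfit model puts a δ-function of weight $a=\exp(-2\tau_c/\tau_d)$ into the dielectric spectrum, where $\tau_c$ is the Eshelby lifetime and $\tau_d$ the Debye time. Here the question is treated from the master equation, for dipoles turned in random directions by the Eshelby jumps. For independent regions, the weight is either zero or at least 0.519. For a three-dimensional lattice of elastically coupled regions, a Debye peak is proved to exist up to complete reorientation in each jump. Its weight, and its distance from the rest of the spectrum, stay positive as the sample grows. For diffusive Gaussian surroundings with relaxation times up to $\tau_*$, the possible weights are determined exactly. They range from an explicit function $A(\tau_*/\tau_d)$ to one, and $A>\exp(-2\tau_*/\tau_d)$. The proposed exponential thus becomes a strict lower bound, with an optimal factor two.

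## I. Introduction

The shear misfit model [1,2] attributes the flow of an undercooled liquid to jumps of Eshelby regions [3] in a five-dimensional shear space. Buchenau [4,5] found that its dielectric fits improve if one adds a true Debye peak. In ref. [5] he proposed the weight

$$a=\exp(-2\tau_c/\tau_d),\tag{1}$$

the polarization left after two Eshelby lifetimes. Neither the peak nor its weight was derived from the jump rates. The model also leaves out the change of a region's misfit by the jumps of its neighbors.

The narrowing of a dielectric spectrum by fluctuating surroundings goes back to Anderson and Ullman [6], and Diezemann [7] tied reorientation to structural jumps. Thermal lattice models with Eshelby interactions have been studied by simulation [8,9] and in mean-field theory [10]. Dipolar cross-correlations give a separate Debye-like contribution [11]. To my knowledge, none of this work proves that a δ-function survives in a large system of interacting Eshelby regions, or determines its possible weights.

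This paper does both. Section II solves the independent model, treats the coupled lattice without a mean-field approximation, and derives the optimal bound. Section III applies the results to published fit values. Section IV discusses their limits.

## II. Theoretical basis

### A. Jumps and reorientation

Let $x^2/2$ be the misfit energy of a region in units of $k_BT$, so that $x$ is a five-dimensional standard Gaussian vector in equilibrium. The rate density for a jump from $x$ to $x'$ is proportional to $\exp[(x^2-x'^2)/4]$ [1]. The escape rate is

$$r(x)=\frac{e^{x^2/4}}{\tau_s},\qquad \tau_s=4\sqrt2\,\tau_c,\qquad \langle r\rangle=\frac1{\tau_c}.\tag{2}$$

The new state is drawn from the equilibrium distribution multiplied by $\tau_c r$. Eq. (2) defines $\tau_c$; its relation to the viscosity is not needed.

Ref. [5] gives no microscopic rule for the dipole. Two rules will be used.

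* **Simple rule.** Each jump of its own region turns the dipole in a random direction, with mean cosine $g$, where $0\le g<1$. For $g=0$, the dipole correlation is the probability that the region has not yet jumped.
* **General rule.** Every jump $z\to z'$ of the state of the sample may turn the dipole in a random direction, with mean cosine $g(z,z')=g(z',z)\in[0,1]$. There may also be rotational diffusion with a bounded coefficient $D(z)\ge0$.

For a given history, the mean projection of the dipole on its initial direction is the product of all factors $g$ and of $\exp(-2\int D\,dt)$. Write $(f,h)=\langle fh\rangle$. The Feynman–Kac formula gives the correlation function $C(t)=(1,e^{-tH}1)$, with

$$(f,Hh)=\tfrac12\int g\,(f-f')(h-h')\,d\Phi+\langle Vfh\rangle .\tag{3}$$

Here $d\Phi$ is the symmetric equilibrium flux of jumps, and $f'=f(z')$. The function $V\ge0$ is $2D$ plus the escape rate weighted with $1-g$.

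Let $H_0$ be the operator for $g=1$, $D=0$, and put $H[f]=(f,Hf)$. Then

$$H[f]-H_0[f]=\int(1-g)ff'\,d\Phi+2\langle Df^2\rangle ,\tag{4}$$

which is nonnegative for $f\ge0$.

$C(t)$ is a mixture of exponentials with mean rate $\langle V\rangle$. Define $1/\tau_d$ as the lower edge of this rate spectrum, and $a$ as the weight sitting exactly at the edge. The edge is also the bottom of the spectrum of $H$, because $(f,e^{-tH}f)\le C(t)$ whenever $|f|\le1$. For the simple rule, $\langle V\rangle=(1-g)/\tau_c$ and $r\ge1/\tau_s$, so

$$\tau_c\le(1-g)\tau_d\le\tau_s .\tag{5}$$

The functions $f_t=e^{-tH}1/\sqrt{C(2t)}$ are nonnegative and normalized. For $t\to\infty$, their spectral weight concentrates in an arbitrarily narrow interval at the edge. Therefore

$$H[f_t]\to1/\tau_d,\qquad \limsup\,\langle f_t\rangle^2\le a .\tag{6}$$

### B. Independent regions

A single region with the simple rule is a trap model [12], with

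$$Hf=rf-g\tau_c\,r\langle rf\rangle .$$

An eigenfunction with eigenvalue $y/\tau_s$ must be proportional to $\psi=1/(1-yq)$, where $q=e^{-x^2/4}$. In five dimensions, this is square integrable exactly for $y\le1$.

The eigenvalue condition is $g\tau_c\langle r\psi\rangle=1$, and the weight is $\langle\psi\rangle^2/\langle\psi^2\rangle$. Expanding in $y$ with $\langle q^n\rangle=(1+n/2)^{-5/2}$ gives

$$\frac1g=\frac{{\rm Li}_{5/2}(y)}{y},\qquad a=\frac{4\sqrt2\,[{\rm Li}_{5/2}(y)-y]^2}{y^2[{\rm Li}_{3/2}(y)-{\rm Li}_{5/2}(y)]},\tag{7}$$

where ${\rm Li}_\alpha(y)=\sum_{n\ge1}y^n/n^\alpha$ and $y=\tau_s/\tau_d$.

A solution exists only for $g\ge1/\zeta(5/2)=0.745$, that is, for jump angles up to 41.8°. For larger angles the spectrum contains no δ-function at all.

The weight decreases with $y$. Indeed, $\frac12\,d\ln a/dy$ is the mean of $q\psi$ with weight $\psi$ minus its mean with weight $\psi^2$, and $q\psi$ increases with $\psi$. Whenever the peak exists, therefore,

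$$a\ge\frac{4\sqrt2\,[\zeta(5/2)-1]^2}{\zeta(3/2)-\zeta(5/2)}=0.519 .\tag{8}$$

Adding a constant $D$ shortens $\tau_d$, but does not change $a$.

### C. Elastically coupled regions

Divide a periodic sample into $L^3$ cubic cells of volume $v$, with $L$ odd. Give cell $i$ a plastic shear $\epsilon_i$, a traceless symmetric tensor. As usual in elastoplastic models [13], the elastic problem is solved with the continuum equations at each wave vector $k\in(-\pi,\pi)^3$ of the lattice.

Minimizing over the displacements gives the energy $Gv\,\epsilon\cdot M\epsilon$. For short time shear and bulk moduli $G$ and $B$, the eigenvalues of $M(k)$ are

* 0 for the two shears involving the direction of $k$ and a transverse direction,
* 1 for the two shears within the transverse plane,
* $\mu=3B/(3B+4G)$ for the uniaxial shear along $k$.

The sample shape is fixed, so $M(0)=1$. Let $K$ project on the range of $M$. This range consists of the shear stress fields $\sigma$ in mechanical equilibrium, those with $k\times(\hat\sigma(k)k)=0$.

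In thermal equilibrium, $z=(2Gv/k_BT)^{1/2}M^{1/2}\epsilon$ is a standard Gaussian vector in the range of $K$. A change of $\epsilon_i$ moves $z$ within a five-dimensional subspace, with orthogonal projector $P_i$. The misfit of cell $i$ is $x=P_iz$, and it jumps with the rates of Section II A. Each jump now changes the other misfits through its Eshelby field.

Let $1_S$ restrict a field to a set $S$ of cells, and define

$$p_m=\mu\Big(1-\max_{|S|<m}\|1_SK1_S\|\Big).\tag{9}$$

The norm is the largest fraction of its squared shear stress that an equilibrated field can put on $S$.

**The main result is that, for the general rule and every integer $m>\tau_s/\tau_d$,**

$$a\ge\Big(1-\frac{\tau_s}{m\tau_d}\Big)^{2m/p_m-1},\qquad \liminf_{L\to\infty}p_m>0 .\tag{10}$$

If the initial decay rate $\langle V\rangle$ stays bounded as $L$ grows, one fixed $m$ serves for all large $L$. Every limit of the spectra for $L\to\infty$ then has a δ-function at its edge. For the simple rule, eq. (5) and $4\sqrt2<6$ show that $m=6$ serves for all $g$.

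The proof has four steps.

*1. An equilibrated stress cannot be confined to a few cells.* Suppose that $\|1_SK1_S\|\to1$ along a sequence with $L\to\infty$ and $|S|<m$.

The real-space blocks $K_j$ are Riemann sums, and converge to those of the infinite-lattice projector $K^\infty$. By Parseval's identity, $\sum_j{\rm tr}\,K_jK_j^T$ converges to its infinite-lattice value 3. The blocks therefore converge in square sum, and tend to zero at separations which diverge with $L$.

Choose a subsequence on which $|S|$ is constant and every separation within $S$ is constant or divergent. The matrices $1_SK1_S$ then converge to a block diagonal matrix, whose blocks are restrictions of $K^\infty$ to finite clusters. One block has the eigenvalue 1. Hence there is a field $\sigma\ne0$ on finitely many cells with $K^\infty\sigma=\sigma$.

Its Fourier transform is a trigonometric polynomial. By analyticity, $k\times(\hat\sigma(k)k)=0$ holds for all real $k$. By periodicity, $k'\times(\hat\sigma(k)k')=0$ for all $k'\in k+2\pi\mathbb Z^3$. The directions of these $k'$ are dense, so $\hat\sigma(k)$ is a multiple of the unit tensor. Being traceless, it vanishes. This contradiction proves the second part of eq. (10).

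*2. Comparison with constant rates.* At fixed $(1-P_i)z$, cell $i$ contributes

$$\langle rf^2\rangle-\tau_c\langle rf\rangle^2=\min_c\,\langle r(f-c)^2\rangle$$

to $H_0[f]$. Let $Q_i$ denote the equilibrium average over $P_iz$. Since $r\ge1/\tau_s$,

$$\tau_sH_0\ge\sum_i(1-Q_i).\tag{11}$$

*3. Counting cells.* As in Amit's treatment of the Gaussian Gibbs sampler [14], expand in Hermite polynomials. Those of degree $n$ correspond to symmetric tensors $\Psi$ of rank $n$, on which $Q_i$ acts as $(1-P_i)^{\otimes n}$ [15].

On the range of $K$, put $F_i=M^{1/2}1_{\{i\}}M^{1/2}$. Its range is that of $P_i$ and its norm is at most one, so $0\le F_i\le P_i$. Also $\sum_iF_i=M\le1$. Applying eq. (9) to $\sigma=M^{1/2}z$, for which $|\sigma|^2\ge\mu|z|^2$, gives

$$\sum_{i\notin S}F_i\ge p_m\qquad(|S|<m).\tag{12}$$

Regard the cells as letters, and add a blank letter with the operator $1-M$. For normalized $\Psi$, the numbers $(\Psi,F_{i_1}\otimes\dots\otimes F_{i_n}\Psi)$ form a probability distribution on words of $n$ letters. Cell $i$ is missing from the word with probability

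$$(\Psi,(1-F_i)^{\otimes n}\Psi)\ge(\Psi,Q_i\Psi).$$

So the expectation of the right side of eq. (11) is at least the mean number of different cells in the word.

Read the word from the left. As long as fewer than $m$ different cells have appeared, eq. (12) says that the next letter is a new cell with conditional probability at least $p_m$. The number still needed to reach $m$ never exceeds $m$. Its mean therefore shrinks at each letter by at least the factor $\rho=1-p_m/m$. Thus the mean number of different cells is at least $m(1-\rho^n)$, and

$$\tau_sH_0\ge m(1-T_\rho),\tag{13}$$

where $T_\rho$ multiplies the Hermite polynomials of degree $n$ by $\rho^n$.

*4. From rates to weights.* Nelson's inequality [16] states that $(f,T_\rho f)\le\|f\|_{1+\rho}^2$ for a Gaussian measure in any dimension. Its use to control ground states goes back to field theory [17]. For $f\ge0$ with $\langle f^2\rangle=1$, Hölder's inequality bounds the right side by $\langle f\rangle^{2(1-\rho)/(1+\rho)}$. With eqs. (4) and (13),

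$$\langle f\rangle^2\ge\Big(1-\frac{\tau_sH[f]}{m}\Big)^{2m/p_m-1}\tag{14}$$

whenever $\tau_sH[f]<m$. Inserting $f_t$ and using eq. (6) proves eq. (10).

For independent cells, $K=M=1$, so $p_1=1$ and $p_2=0$. Only $m=1$ is then available. The resulting bound $a\ge1-\tau_s/\tau_d$ ends exactly where the peak of Section II B disappears.

### D. Separation of the peak from the rest of the spectrum

For the coupled lattice with the simple rule, there is a $\Delta>0$, independent of $g$ and of the sufficiently large size $L$, such that

$$0\le C(t)-a\,e^{-t/\tau_d}\le e^{-t/\tau_d}\,e^{-t\Delta}.\tag{15}$$

The proof adapts an argument of Aida [18]. All constants in it are independent of $g$ and $L$. The dipole sits in cell 0.

First, for every $c>0$ there are $t,c'>0$ such that

$$(f,e^{-tH}h)\ge c'\tag{16}$$

for all $f,h\ge0$ with norms at most 1 and means at least $c$.

To see this, cut $f$ and $h$ off at the height $1/(2c)$. This lowers their means by at most $c/2$. Keep only the histories in which cell 0 does not jump. They contribute the average of $f(z_0)h(z_t)\exp(-\int r\,dt)$ over the equilibrium process with cell 0 frozen, where $r$ is the escape rate of that cell.

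Steps 2 and 3, with cell 0 omitted and only the first letter counted, give this process a spectral gap of at least $p_2/\tau_s$. The average of $f(z_0)h(z_t)$ is therefore at least $c^2/4-e^{-p_2t/\tau_s}$, which exceeds $c^2/8$ for a suitable $t$. The integral of $r$ has mean $t/\tau_c$. Histories where it exceeds $R$ contribute at most $t/(4c^2R\tau_c)$ to that average, less than $c^2/16$ for a suitable $R$. This proves eq. (16) with $c'=e^{-R}c^2/16$.

Since $a>0$, the limit $\psi=\lim f_t$ is a nonnegative normalized eigenfunction. Suppose that a real normalized $\chi$, orthogonal to $\psi$, has its spectrum within a distance $\delta\le1/\tau_c$ of the edge. Let $\chi_\pm$ be its positive and negative parts. By eqs. (3) and (5), $H[|\chi|]$ and $H[\chi_\pm]$ are at most $H[\chi]\le2/\tau_c$.

Eq. (14) with $m=12$ bounds the means of $|\chi|$ and $\psi$ from below. Eq. (16) then gives $(|\chi|,\psi)\ge c_1>0$. Orthogonality implies $(\chi_\pm,\psi)\ge c_1/2$, so both parts have norm at least $c_1/2$.

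Eq. (14) with a fixed $m>8\tau_s/(c_1^2\tau_c)$ now bounds their means from below. A second use of eq. (16) supplies $t,c_2>0$ with

$$4c_2\le4(\chi_+,e^{-tH}\chi_-)=(|\chi|,e^{-tH}|\chi|)-(\chi,e^{-tH}\chi)\le t\delta .$$

Hence no such $\chi$ exists for $\delta<\Delta=\min(4c_2/t,1/\tau_c)$. This proves eq. (15).

For small angles the weight can be bounded explicitly. With the simple rule, the right side of eq. (4) is the average of a square, so $H\ge H_0$. By eq. (13) with $m=1$, all rates except the lowest are at least $\mu/\tau_s$. Dropping the jumps of the other cells shows that the lowest is at least $y/\tau_s$, with $y$ from eq. (7). The mean rate is $Y/\tau_s$, where $Y=4\sqrt2(1-g)$. For $Y<\mu$, it follows that $Y\ge ay+(1-a)\mu$, or

$$1-a\le\frac{Y-y}{\mu-y}.\tag{17}$$

Eq. (7) gives $Y-y=O(y^2)$. So $1-a$ is at most of second order in $\tau_c/\tau_d$, whereas eq. (1) makes it of first order. For 10° jumps and $\mu=0.8$, one has $Y=0.0859$ and $y=0.0846$. Then $a>0.998$ for every $L$, while eq. (1) gives 0.97.

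### E. Optimal bound for diffusive surroundings

Ref. [5] pictures the influence of the neighbors as a diffusion of the misfit. In this description, the best possible bound can be found.

Let $z$ consist of any finite number of standard Gaussian modes, which may describe shear, volume or barrier fluctuations. Let each mode diffuse in its harmonic potential, with a relaxation time $\tau_j\le\tau_*$. This adds $\sum_j\langle\partial_jf\,\partial_jh\rangle/\tau_j$ to eq. (3). Any jumps with detailed balance and finite mean rate may occur as well, and the dipole obeys the general rule.

Put $\nu=\tau_*/\tau_d>0$. Let $He_\nu$ be the solution of $\phi''-x\phi'+\nu\phi=0$ which grows like $x^\nu$ for $x\to+\infty$, and let $b_\nu$ be its largest zero. Let $\phi$ equal $He_\nu$ above $b_\nu$ and zero below. Then, with averages over one Gaussian variable,

$$a\ge A(\nu)\equiv\frac{\langle\phi\rangle^2}{\langle\phi^2\rangle}>e^{-2\nu}.\tag{18}$$

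Moreover, every weight in $A(\nu)<a\le1$ occurs.

For Dirichlet eigenfunctions, the first inequality is the Gaussian form [19] of Chiti's reverse Hölder inequality [20]. The following proof uses their rearrangement method and shows that jumps and the potential $V$ cannot spoil it.

The gradient term makes the spectrum discrete. So there is a lowest eigenfunction $\psi\ge0$, and $a\ge\langle\psi\rangle^2/\langle\psi^2\rangle$. Test the eigenvalue equation with $\min((\psi-u)_+,\delta)/\delta$. This is a nonnegative increasing function of $\psi$, so both terms of eq. (3) are nonnegative and may be dropped. For $\delta\to0$ and almost every $u>0$,

$$-\frac{d}{du}\big\langle|\nabla\psi|^2\,1_{\psi>u}\big\rangle\le\nu\big\langle\psi\,1_{\psi>u}\big\rangle .\tag{19}$$

Let $s(u)$ be the probability of $\psi>u$. Let $U(s)$ be the integral from 0 to $s$ of the decreasing rearrangement of $\psi$, so that the right side is $\nu U(s(u))$.

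The Gaussian isoperimetric inequality [21] states that a set of probability $s$ has at least the Gaussian surface measure $I(s)$ of a half-space of that probability. With the coarea formula and the Schwarz inequality, eq. (19) gives $I(s)^2\le-\nu U(s)\,ds/du$. Integration over $u$ shows that $U'$ is locally Lipschitz, with

$$-U''\le\nu U/I^2 .\tag{20}$$

Let $W$ be the corresponding function for $\phi$, and $s_\nu$ the probability of $x>b_\nu$. Then $W$ satisfies eq. (20) with equality below $s_\nu$, and is constant above. Normalize so that $U(1)=W(1)=1$.

Below $s_\nu$, the Wronskian $U'W-UW'$ is nondecreasing. It starts at zero, because each term is at most $UW/s$, and square integrability makes $U$ and $W$ of order $o(\sqrt s)$. So $U/W$ increases up to $U(s_\nu)\le1$, and $U\le W$ everywhere.

Since $U'$ decreases, partial integration gives $\int U'^2\le\int U'W'$. The Schwarz inequality then yields $\langle\psi^2\rangle\le\langle\phi^2\rangle$, which proves $a\ge A(\nu)$.

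For the second inequality, normalize $\langle\phi^2\rangle=1$. Jensen's inequality and the Gaussian logarithmic Sobolev inequality [22] give, in turn,

$$-\ln A<\langle\phi^2\ln\phi^2\rangle\le2\langle\phi'^2\rangle=2\nu .$$

The factor two cannot be lowered. For $b_\nu\ge0$, the Schwarz inequality gives $A\le s_\nu\le\exp(-b_\nu^2/2)$. The trial function $e^{x^2/4}\sin\pi(x-b_\nu)$ on $(b_\nu,b_\nu+1)$ gives $\nu\le\pi^2+(b_\nu+1)^2/4$. Hence $\ln A/\nu\to-2$ for large $\nu$.

Finally, take one mode with relaxation time $\tau_*$, no jumps, and $D=D_0+D_1\,1_{x<b_\nu}$. Raise $D_1$ from zero to infinity, lowering $D_0\ge0$ so that $\tau_d$ stays fixed. The lowest eigenfunction changes continuously from a constant to $\phi$. So $a$ takes every value between 1 and $A(\nu)$.

For integer $\nu$, $He_\nu$ is a Hermite polynomial and the integrals are elementary (Table I).

| $\nu$ | $b_\nu$ | $A(\nu)$ | $e^{-2\nu}$ |
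|---|---|---|---|
| 1 | 0 | $1/\pi=0.318$ | 0.135 |
| 2 | 1 | 0.0731 | 0.0183 |
| 3 | 1.732 | 0.0151 | 0.0025 |
| 4 | 2.334 | 0.0029 | 0.0003 |

*Table I. The optimal lower bound for the Debye weight.*

## III. Comparison to experiment

Table II uses the fit values of ref. [5]. No new fit was made. Values of $A$ come from linear interpolation of $\ln A$ in Table I.

| substance | $\tau_d/\tau_c$ | fitted $a$ | $A(\tau_c/\tau_d)$ | $A(1.75\,\tau_c/\tau_d)$ | least $\tau_*/\tau_c$ |
|---|---|---|---|---|---|
| PPE | 0.89 | 0.104 ± 0.006 | 0.27 | 0.077 | 1.6 |
| DC704 | 0.74 | 0.048 ± 0.019 | 0.19 | 0.041 | 1.7 |
| TPE | 0.46 | 0.015 ± 0.011 | 0.056 | 0.004 | 1.4 |

*Table II. Published Debye weights and the bound of eq. (18). The last column uses the central fit values.*

All three weights lie in the interval which eq. (8) forbids. Independent regions with the simple rule cannot explain them.

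Under the assumptions of Section II E, the weights also exclude surroundings which relax within $\tau_c$. They require $\tau_*$ to be at least about 1.4 to 1.7 $\tau_c$. They are compatible with $\tau_*=1.75\,\tau_c$, the terminal time which ref. [5] assigns to heat capacity and thermal expansion. This is only a consistency check, since the fitted weights depend on the shape assumed for the remaining spectrum.

## IV. Discussion and conclusions

### A. Origin of the peak

An isolated region with a small misfit keeps its long lifetime until it jumps. For large angles, the continuous distribution of these lifetimes reaches to the end of the spectrum.

In the coupled liquid, mechanical equilibrium spreads every stress pattern over many cells, and a jump in any of them disturbs it. Eq. (14) expresses this: a function concentrated on rare configurations cannot relax slowly. The slowest mode must therefore cover a finite part of the equilibrium ensemble.

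### B. Limits of the results

The constants $p_m$ and $\Delta$ come from a compactness argument and are not evaluated here. Eqs. (10) and (15) establish the existence and isolation of the peak; the numerically useful statements are eqs. (7), (17) and (18).

Step 1 uses the Fourier discretization. In another discretization, the weight bound for the simple rule holds as long as $p_6$ stays positive. The lattice model contains no plastic volume changes.

The rotation rules contain neither angular back-jumps nor dipolar cross-correlations. Reversible back-and-forth rotation can lower the Debye weight below the bounds given here, so eq. (1) may still be a useful empirical description. The compressibility relations of ref. [5] are not addressed.

### C. Conclusions

Independent Eshelby regions produce a Debye peak only for jump angles up to 41.8°, and then with more than half of the total weight. Elastic coupling removes the restriction on the angle and gives an isolated terminal peak in arbitrarily large samples. Its weight is not fixed by two relaxation times. In diffusive surroundings it can lie anywhere between $A(\tau_*/\tau_d)$ and one, always above $\exp(-2\tau_*/\tau_d)$.

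## References

[1] U. Buchenau, J. Chem. Phys. **148**, 064502 (2018).
[2] U. Buchenau, J. Chem. Phys. **149**, 044508 (2018).
[3] J. D. Eshelby, Proc. R. Soc. A **241**, 376 (1957).
[4] U. Buchenau, arXiv:2105.06392.
[5] U. Buchenau, *Terminal stage of highly viscous flow*, arXiv:2112.00587.
[6] J. E. Anderson and R. Ullman, J. Chem. Phys. **47**, 2178 (1967).
[7] G. Diezemann, J. Chem. Phys. **107**, 10112 (1997).
[8] V. V. Bulatov and A. S. Argon, Modelling Simul. Mater. Sci. Eng. **2**, 167 (1994).
[9] M. Ozawa and G. Biroli, Phys. Rev. Lett. **130**, 138201 (2023).
[10] J. W. Baron and G. Biroli, arXiv:2312.03627.
[11] T. Böhmer et al., arXiv:2412.17014.
[12] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).
[13] G. Picard, A. Ajdari, F. Lequeux, and L. Bocquet, Eur. Phys. J. E **15**, 371 (2004).
[14] Y. Amit, Ann. Statist. **24**, 122 (1996).
[15] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chap. 4.
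[16] E. Nelson, J. Funct. Anal. **12**, 211 (1973).
[17] L. Gross, J. Funct. Anal. **10**, 52 (1972).
[18] S. Aida, J. Funct. Anal. **158**, 152 (1998).
[19] M. F. Betta, F. Chiacchio, and A. Ferone, Z. Angew. Math. Phys. **58**, 37 (2007).
[20] G. Chiti, Z. Angew. Math. Phys. **33**, 143 (1982).
[21] C. Borell, Invent. Math. **30**, 207 (1975); V. N. Sudakov and B. S. Tsirelson, J. Soviet Math. **9**, 9 (1978).
[22] L. Gross, Amer. J. Math. **97**, 1061 (1975).
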